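# Adaptive Inference for Low-Rank Tensors: Efficiency, Unknown Rank, and Computational Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals for the entries of an order-$d$ tensor of low Tucker rank and side length of order $p$, when every entry has its own unknown noise distribution. First, we construct a polynomial-time interval that is valid for all independent noise with $4+\varepsilon$ bounded moments, for any condition number, and for any signal strength $\lambda\gg p^{d/4}$. For almost all entries it matches oracles that may assign arbitrary hidden labels to all fibers of the tensor. Consequently, it attains the exact efficiency bound for low-rank variance profiles, for Bernoulli and Poisson data, and for all regular exchangeable noise arrays, without being given a model for the variances. A matching lower bound identifies the price of unknown heteroskedasticity and shows that existing intervals can be too long by an unbounded factor. Next, we remove both knowledge of the rank and all conditions on signal strength. Uniformly valid intervals of the optimal length $p^{-(d-1)/2}$ still exist. In polynomial time we attain length $p^{-d/4}$. Under the tensor PCA hardness conjecture this exponent cannot be improved, even at tensors with arbitrarily strong signal.

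## 1 Introduction

Low-rank tensor models are widely used for multiway data in imaging, networks, and genomics, where the noise is rarely homogeneous. Agterberg and Zhang (2024) showed that higher-order orthogonal iteration (HOOI) yields valid entrywise confidence intervals under heteroskedastic subgaussian noise. Two basic issues remain after their work. Their intervals match the efficiency bound only for homoskedastic Gaussian noise, and with one observation per unknown variance it is unclear what the bound should be in general. Their intervals also require the true rank, and they list inference under a misspecified rank as an open problem. We therefore ask:

> *How short can a confidence interval for a low-rank tensor be when the noise distributions and the rank are unknown?*

The two unknowns have different costs. Any feature of the noise that is shared along fibers can be exploited at no asymptotic cost, and only variation specific to single entries has a price. An unknown rank does not change the optimal statistical rate, but it creates a computational barrier that persists however strong the signal is.

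### 1.1 Motivating Inference Tasks

- **Structured variances.** In a subject × region × time array, the noise level may depend on each pair of indices or on the mean. Can one do as well as if this dependence were known?
- **Idiosyncratic variances.** Suppose each entry has an unrelated variance. HOOI pays their arithmetic mean, while an oracle pays their harmonic mean. What can be achieved?
- **Weak components.** Suppose a scree plot shows two strong components. Can an interval remain valid if a third is hidden in the noise?

### 1.2 Our Contributions

- **Validity under weak assumptions.** Our interval is valid for every entry and is asymptotically no longer than the HOOI interval (Theorem 1). It needs no bound on the condition number, no lower bound on the variances, and no logarithmic factor in the signal strength.
- **Efficiency under unknown noise.** For every array of noise laws, the same interval satisfies an oracle inequality with leading constant one. On a large class of arrays it attains the information bound of an oracle that knows all the laws (Theorem 2), and no valid interval is shorter (Theorem 3). Section 5 uses this to settle the first two tasks.
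- **Inference without the rank.** With only an upper bound on the rank, the optimal length is of order $p^{-(d-1)/2}$, and $p^{-d/4}$ is attainable in polynomial time (Theorem 4). A better polynomial-time exponent would solve tensor PCA below its conjectured threshold (Theorem 5).

Only Theorem 5 uses a complexity assumption.

### 1.3 Paper Organization

Section 2 gives the pilot estimator and the model. Sections 3 and 4 treat unknown noise and unknown rank. Section 5 returns to the motivating tasks, Section 6 reviews related work, and Section 7 discusses limitations. The appendices contain the proofs.

### 1.4 Notation and Background on Tensor Algebra

Entries of a tensor in $\mathbb R^{p_1\times\dots\times p_d}$ are indexed by tuples $e=(e_1,\dots,e_d)$, and $i$ is the entry of interest. A mode-$k$ *fiber* varies only $e_k$, and a mode-$k$ *slice* fixes only $e_k$. Standard basis vectors are written $\mathbf 1_j$. We put $\mathcal T(a_1,\dots,a_d)=\langle\mathcal T,a_1\otimes\dots\otimes a_d\rangle$, and $\|\mathcal T\|_{\rm inj}$ is its supremum over unit vectors.

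The mode-$k$ matricization has compact SVD $\mathcal M_k(\mathcal T)=U_k\Lambda_kV_k^\top$ and rank $r_k$. The Tucker rank is $\mathbf r=(r_1,\dots,r_d)$, and $\lambda=\lambda(\mathcal T)$ is the smallest nonzero singular value over all modes. Let $x_{k,e}$ be the row of $V_k$ indexed by the mode-$k$ fiber through $e$, and let $v_k=x_{k,i}$.

With $P_k=U_kU_k^\top$ and $Q_k=V_kV_k^\top$, the orthogonal projection onto the tangent space at $\mathcal T$ is
$$\mathcal P_{\mathcal T}\mathcal A=\mathcal A\times_1P_1\cdots\times_dP_d+\sum_k\mathcal M_k^{-1}\big[(I-P_k)\mathcal M_k(\mathcal A)Q_k\big].\tag{1}$$
Its range consists of tensors of rank at most $2\mathbf r$. If all ranks of $\mathcal A$ are at most $R$, then
$$|\langle\mathcal Z,\mathcal A\rangle|\le R^{d/2}\|\mathcal Z\|_{\rm inj}\|\mathcal A\|_F.\tag{2}$$
The truncated higher-order SVD, $\mathrm{HOSVD}_{\mathbf r}$, has Frobenius error within a factor $\sqrt d$ of the best rank-$\mathbf r$ approximation (De Lathauwer et al., 2000).

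We write $n=p^{d-1}$. The notation $\tilde O_P(a)$ means a bound $a\log^Cp$ with probability tending to one, and $z_{\alpha/2}$ is the upper $\alpha/2$ Gaussian quantile. Running times refer to real arithmetic.

## 2 Methodology and Model

Our procedures set aside a few slices, including the $d$ slices through $i$. They fit a pilot estimator to the remaining *bulk* of the tensor and regress the held-out slices on that pilot.

### 2.1 Initialization via Diagonal Regression

Heteroskedastic noise biases the diagonal of each Gram matrix. Deleting the diagonal also deletes signal, which restricts the condition number. We instead estimate the noise energy of each slice by regressing it on the other slices, in the spirit of Guttman's (1956) communality estimate. Gauss–Newton steps (Luo and Zhang, 2023) then refine the result.

**Algorithm 1 (Pilot Estimator).** Input: a tensor $\mathcal Y$ and ranks $\mathbf r$. Set $t_0=\lceil d\log p\rceil$.

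1. For each $k$, let $A=\mathcal M_k(\mathcal Y)\mathcal M_k(\mathcal Y)^\top$. Starting from $D^0=0$, define diagonal matrices by
$$D^{t+1}_{jj}=\min\big\{(\mathbf 1_j-a)^\top A(\mathbf 1_j-a)-a^\top D^ta:\ a_j=0,\ \|a\|\le\tfrac12\big\}.$$
Let $\hat P_k$ project onto the top $r_k$ eigenvectors of $A-D^{t_0}$.
2. Set $\mathcal S^0=\mathcal Y\times_1\hat P_1\cdots\times_d\hat P_d$.
3. Iterate $\mathcal S^{t+1}=\mathrm{HOSVD}_{\mathbf r}(\mathcal P_{\mathcal S^t}\mathcal Y)$, and output $\hat{\mathcal S}=\mathcal S^{t_0+1}$.

Each minimization is a trust-region problem, so the algorithm runs in polynomial time.

### 2.2 Model and Technical Assumptions

We observe $\mathcal Y=\mathcal T+\mathcal Z$. The constants $d\ge3$, $q>4$, $\sigma$, $R$ and $\mu$ are fixed, and limits are taken along arbitrary sequences of models as $p\to\infty$.

**Assumption 1 (Noise).** The $\mathcal Z_e$ are independent with $\mathbb E\mathcal Z_e=0$ and $\mathbb E|\mathcal Z_e|^q\le\sigma^q$. Their variances are denoted $\sigma_e^2$.

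We call this the *mean-zero model*. In the *symmetric model*, each $\mathcal Z_e$ is also symmetric about zero.

**Assumption 2 (Regime).** We have $p\le p_k\lesssim p$. The signal belongs to the class $\Theta(R,\mu)$ of tensors with $r_k\le R$ and all rows of $U_k$ of norm at most $\mu/\sqrt p$, for every $k$.

The columns of $V_k$ lie in the span of $\bigotimes_{l\ne k}U_l$, so Assumption 2 gives $\|x_{k,e}\|\lesssim n^{-1/2}$.

**Assumption 3 (Signal Strength).** The rank $\mathbf r$ is known, and $\lambda/p^{d/4}\to\infty$.

Section 4 drops Assumption 3.

## 3 Efficient Entrywise Inference

### 3.1 Confidence Intervals

A single residual says almost nothing about its own distribution. We therefore describe each entry by the noise at related entries.

Draw $m=\lceil\log p\rceil$ *landmark* indices in each mode. For $\nu\in\{0,\dots,m\}^d$, obtain $e[\nu]$ from $e$ by replacing $e_k$ with the $\nu_k$-th landmark of mode $k$ whenever $\nu_k\ne0$. The *context* of $e$ is
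$$W_e=(\mathcal Z_{e[\nu]})_{\nu\ne0}.$$

A *feature* is a function $g(z,w)=\phi(z)h(w)$. Here $h(w)$ is $\cos\langle\xi,w\rangle$ or $\sin\langle\xi,w\rangle$ for a finitely supported rational vector $\xi$. In the mean-zero model $\phi(z)=z$. In the symmetric model we also allow $\phi(z)=\sin\omega z$ with $\omega$ rational. Thus $g(\mathcal Z_e,W_e)$ has mean zero given $W_e$ whenever $e$ has no landmark coordinate.

Fix an enumeration of the features that begins with $g(z,w)=z$. Let the vector $\mathbf g$ contain those of the first $m$ features for which $\xi$ is supported in $\{0,\dots,m\}^d$ and $\|\xi\|_1+|\omega|\le m$. Every fixed feature is eventually included.

**Algorithm 2 (Confidence Interval for $\mathcal T_i$).** Set $\tau=1/\log p$.

1. In mode $k$, draw $m$ distinct landmarks uniformly from $[p_k]\setminus\{i_k\}$. Let $B_k$ contain all indices other than $i_k$ and the landmarks.
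2. Run Algorithm 1 on the bulk $B_1\times\dots\times B_d$. Let $E_k$ be the set of tuples with $e_k=i_k$ and $e_l\in B_l$ for $l\ne k$. Let $\hat X_k$ be an orthonormal basis of the row space of $\mathcal M_k(\hat{\mathcal S})$, with rows $\hat x_e$, $e\in E_k$.
3. For $h\notin B_k$, let $y_{k,h}$ be the mode-$k$ slice $h$ of $\mathcal Y$, restricted to the bulk in the other modes. Put $\tilde a_{k,h}=(\mathcal M_k(\hat{\mathcal S})^\top)^+y_{k,h}$, and put $\tilde a_{k,j}=\mathbf 1_j$ for $j\in B_k$. Define
$$\tilde{\mathcal T}_e=\hat{\mathcal S}(\tilde a_{1,e_1},\dots,\tilde a_{d,e_d}),\qquad\tilde{\mathcal Z}=\mathcal Y-\tilde{\mathcal T},\qquad b_k=\hat X_k^\top\bigotimes_{l\ne k}\tilde a_{l,i_l}.$$
4. Form contexts $\tilde W_e$ from $\tilde{\mathcal Z}$. With $\mathbf g$ evaluated at $(\tilde{\mathcal Z}_e,\tilde W_e)$ and sums over $e\in E_k$, set
$$\hat G_k=\sum\hat x_e\otimes\mathbf g,\qquad\hat J_k=\sum(\hat x_e\otimes\partial_z\mathbf g)\hat x_e^\top,\qquad\hat\Omega_k=\tau I+\sum(\hat x_e\otimes\mathbf g)(\hat x_e\otimes\mathbf g)^\top.$$
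5. Let $\hat c_k$ minimize $c^\top\hat\Omega_kc$ subject to $\hat J_k^\top c=b_k$. Output $\hat{\mathcal T}_i\pm z_{\alpha/2}\hat s$, where
$$\hat{\mathcal T}_i=\tilde{\mathcal T}_i+\sum_k\hat c_k^\top\hat G_k,\qquad\hat s^2=\frac\tau n+\sum_k\hat c_k^\top\hat\Omega_k\hat c_k.$$

The constraint in Step 5 cancels the first-order error of $\tilde{\mathcal T}_i$, and the objective is the variance that remains. For comparison, the HOOI variance of Agterberg and Zhang (2024), written for general $d$, is
$$s_{\rm HOOI}^2=\sum_kv_k^\top\Big(\sum_{e:e_k=i_k}\sigma_e^2x_{k,e}x_{k,e}^\top\Big)v_k.$$

**Theorem 1 (Validity of the Confidence Intervals).** *Under Assumptions 1–3, in either model and for every sequence of entries $i$,*
$$\liminf_{p\to\infty}\mathbb P\big(|\hat{\mathcal T}_i-\mathcal T_i|\le z_{\alpha/2}\hat s\big)\ge1-\alpha,\qquad\hat s^2\le s_{\rm HOOI}^2+o_P(1/n).$$

**Remark 1 (Comparison to HOOI).** For $d=3$ and condition number $\kappa$, Agterberg and Zhang (2024) assume $\kappa^2\lesssim p^{1/4}$ and $\lambda/\sigma\gtrsim\kappa p^{3/4}\sqrt{\log p}$. They also assume subgaussian noise, comparable variances, and a lower bound on $\sum_k\|v_k\|^2$. Theorem 1 needs none of these conditions. Their results do allow the rank and incoherence to grow, which we do not pursue.

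### 3.2 Adaptivity to the Noise

Let $\Psi$ be the linear span of the permitted functions $\phi$. The *gain* of $\psi\in\Psi$ at entry $e$ is
$$\gamma_e(\psi)=\mathbb E\big[2\psi'(\mathcal Z_e)-\psi(\mathcal Z_e)^2\big].$$
The *efficient score* is $\varrho_e(z)=z/\sigma_e^2$ in the mean-zero model. In the symmetric model it is $\varrho_e=-f_e'/f_e$, where $f_e$ is an absolutely continuous density of $\mathcal Z_e$. Suppose that it exists and that $I_e=\mathbb E\varrho_e(\mathcal Z_e)^2$ is finite. Then $\mathbb E\psi'=\mathbb E\psi\varrho_e$ for $\psi\in\Psi$, so
$$\gamma_e(\psi)=I_e-\mathbb E(\psi-\varrho_e)^2(\mathcal Z_e),\qquad I_e\ge\sigma^{-2}.\tag{3}$$
Our benchmark is
$$s_*^2=\sum_kv_k^\top\mathbf I_k^{-1}v_k,\qquad\mathbf I_k=\sum_{e:e_k=i_k}I_e\,x_{k,e}x_{k,e}^\top.$$

**Definition 1.** A *fiber rule* assigns to entry $e$ a function $\psi_e=\psi_{(\ell_1(e),\dots,\ell_d(e))}\in\Psi$, where the label $\ell_k(e)\in[K]$ does not depend on $e_k$. The integer $K$ and the $K^d$ functions are fixed. The labels are arbitrary and may change with $p$. Let $\mathbf I_k(\psi)$ be $\mathbf I_k$ with $I_e$ replaced by $\gamma_e(\psi_e)$.

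**Definition 2.** Suppose the efficient scores exist.

- The noise is *regular* if, for every $\eta>0$, one finite subset of $\Psi$ contains for all $p$ and $e$ a function $\psi$ with $\mathbb E(\psi-\varrho_e)^2(\mathcal Z_e)\le\eta$.
- The noise is *structured* if, for every $\eta>0$, some fiber rule satisfies $\limsup_p\operatorname{avg}_e\mathbb E(\psi_e-\varrho_e)^2(\mathcal Z_e)\le\eta$.

Regularity is a compactness condition on the set of noise laws. In the mean-zero model it says that the variances are bounded away from zero. Structure concerns how the laws are arranged in the array.

**Theorem 2 (Oracle Inequality and Efficiency).** *Let Assumptions 1–3 hold, and draw $i$ uniformly at random, independently of the data.*

*(a) For every fiber rule and every $c>0$, on the event that $\mathbf I_k(\psi)\succeq cI$ for all $k$,*
$$\hat s^2\le\sum_kv_k^\top\mathbf I_k(\psi)^{-1}v_k+o_P(1/n).$$

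*(b) If the noise is regular and structured, then $\hat s^2=s_*^2+o_P(1/n)$. Moreover, the bounded Lipschitz distance between $N(0,ns_*^2)$ and the law of $\sqrt n(\hat{\mathcal T}_i-\mathcal T_i)$ given $i$ tends to zero in probability.*

**Remark 2 (Strength of the Oracle).** Part (a) makes no assumption on the arrangement of the noise laws, and it does not require densities. A fiber rule has order $p^{d-1}$ free labels, whereas the signal has order $p$ parameters. Algorithm 2 competes with every such rule without estimating any label. Since $i$ is uniform, the conclusions hold for all but a vanishing fraction of entries.

### 3.3 Lower Bounds

The next result applies to all intervals, with no restriction on bias or computation.

**Theorem 3 (Optimality of $s_*$).** *Let Assumptions 1–3 hold, let the noise be regular, and suppose $\sum_k\|v_k\|^2\gtrsim1/n$. There are models $\mathbb P_u$, $u\in\mathbb R$, with the following properties.*

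- *$\mathbb P_0$ is the given model. Each $\mathbb P_u$ satisfies Assumptions 1–3 with the same rank and with constants $\mu+o(1)$ and $\sigma+o(1)$. In the symmetric model, the noise laws do not depend on $u$.*
- *Every interval $\mathrm{CI}$ with asymptotic coverage at least $1-\alpha$ under each $\mathbb P_u$ satisfies*
$$\limsup_{p\to\infty}\mathbb P_0\big(\mathrm{length}(\mathrm{CI})\le2ts_*\big)<1\qquad\text{for all }0<t<z_{\alpha/2}.$$

Thus the length $2z_{\alpha/2}s_*$ attained in Theorem 2(b) is optimal, including the constant.

## 4 Inference Without the Rank

We now assume only that $\mathcal T\in\Theta(R,\mu)$, with the constants in Assumptions 1 and 2 known. The singular values may be arbitrarily small.

### 4.1 Confidence Intervals

Delete index $i_k$ from each mode, and compute a pilot $\hat{\mathcal S}$ with ranks at most $R$ from the remaining tensor. Let $y_k$ be the mode-$k$ slice through $i$, with $i_l$ deleted for $l\ne k$. Define
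$$\check a_k\in\operatorname*{arg\,min}_{\|a\|\le\sqrt2\mu/\sqrt p}\|y_k-\mathcal M_k(\hat{\mathcal S})^\top a\|,\qquad\check{\mathcal T}_i=\hat{\mathcal S}(\check a_1,\dots,\check a_d).\tag{4}$$

**Theorem 4 (Inference at Every Signal Strength).** *Under Assumptions 1 and 2, the following hold for all large $p$, uniformly in $\mathcal T$ and $i$.*

*(a) If the pilot is $\mathcal S^0$ from Algorithm 1 with input ranks $(R,\dots,R)$, then $\mathbb E|\check{\mathcal T}_i-\mathcal T_i|\le Cp^{-d/4}$.*

*(b) If the noise has bounded subgaussian norm and the pilot is a best rank-$(R,\dots,R)$ approximation of the data, then $\mathbb E|\check{\mathcal T}_i-\mathcal T_i|\le Cp^{-(d-1)/2}$.*

*In each case, the interval centered at $\check{\mathcal T}_i$ with half-length $1/\alpha$ times the bound has coverage at least $1-\alpha$ throughout $\Theta(R,\mu)$.*

By Theorem 3, the rate in (b) cannot be improved even when the rank is known. Only the procedure in (a) is claimed to run in polynomial time.

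### 4.2 Lower Bounds

Take $p_k=p$. Let $\mathcal G$ have independent standard Gaussian entries, and let $\mathcal X$ be the tensor product of $d$ independent uniform sign vectors.

**Conjecture 1 (Tensor PCA).** For every $\varepsilon>0$, the sum of the two error probabilities of any randomized polynomial-time test between $\mathcal G$ and $p^{-d/4-\varepsilon}\mathcal X+\mathcal G$ is bounded away from zero.

This is the usual hardness conjecture for the model of Richard and Montanari (2014). For reductions supporting it, see Zhang and Xia (2018), Brennan and Bresler (2020), and Bresler and Harbuzova (2026).

**Theorem 5 (Computational Limit for Inference).** *Assume Conjecture 1, standard Gaussian noise, and $\alpha<1/2$. Let $\mathrm{CI}$ be a polynomial-time interval for $\mathcal T_i$ with asymptotic coverage at least $1-\alpha$ uniformly over $\Theta(R,\mu)$. Let $\mathcal T^0\in\Theta(R-1,\mu_0)$ be constructible in polynomial time, where $\mu_0^2+1<\mu^2$. Then for every $\varepsilon>0$,*
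$$\limsup_{p\to\infty}\mathbb P_{\mathcal T^0}\big(\mathrm{length}(\mathrm{CI})\le p^{-d/4-\varepsilon}\big)\le2\alpha.$$

**Remark 3 (Inference Is Harder than Estimation).** The signal in $\mathcal T^0$ may be arbitrarily strong. Suppose $\lambda(\mathcal T^0)\gg p^{d/4}\log p$. By Lemma 4(a) below and Weyl's inequality, thresholding the singular values of $\mathcal S^0$ at $p^{d/4}\log p$ recovers the rank. Algorithm 2 then estimates $\mathcal T^0_i$ with error $O_P(p^{-(d-1)/2})$. Still, no polynomial-time interval can report this accuracy while remaining valid on $\Theta(R,\mu)$. For $d=3$, overstating the rank by one increases the polynomial-time length from $p^{-1}$ to $p^{-3/4+o(1)}$.

## 5 Applications to Inference Tasks

**Corollary 1.** *Suppose Assumptions 1–3 hold. The noise is regular and structured, so that Theorems 2(b) and 3 apply, in each of the following cases.*

*(a) Structured variances. In the mean-zero model, $\sigma_e^2$ is a fixed positive continuous function of finitely many parameters in a fixed compact set. Each parameter is constant along the fibers of some mode. This includes variance tensors of bounded Tucker rank with entries bounded away from zero. It also includes Bernoulli data with means in $[c,1-c]$ and Poisson data with means in $[c,1/c]$.*

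*(b) Idiosyncratic variances. In the symmetric model, $\mathcal Z_e$ is centered Gaussian with a random scale $\varsigma_e\in[c,1/c]$. The scales are independent, and the law of $\varsigma_e$ depends only on $p$ and on fiber labels $\ell_1(e),\dots,\ell_d(e)\in[K]$.*

*(c) Exchangeable noise. In either model, $\mathcal Z$ is a corner of an infinite separately exchangeable array. We condition on the latent variables of its Aldous–Hoover representation that are shared between entries, and assume that the conditional laws lie in a regular family. The conclusion then holds almost surely.*

In case (a), $I_e=\sigma_e^{-2}$ is the Fisher information for Gaussian, Bernoulli and Poisson observations. One procedure therefore attains the likelihood-based bound in all three settings.

In case (b), let the scales be identically distributed and nondegenerate. Let $I(f)$ be the Fisher information of the resulting Gaussian scale mixture $f$. Then $s_*^2=\sum_k\|v_k\|^2/I(f)$, and the Jensen and Cramér–Rao inequalities give
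$$\frac1{\mathbb E\varsigma^{-2}}<\frac1{I(f)}<\mathbb E\varsigma^2.$$
The left side is the cost with known scales, and the right side is the cost of HOOI. An interval that is uniformly valid over deterministic scale arrays remains valid after averaging over the scales. Theorem 3 therefore rules out the harmonic mean, and the middle term is the exact answer.

**Remark 4 (Unbounded Improvement).** The simulations of Agterberg and Zhang (2024) draw the scales uniformly from an interval $(0,\bar\sigma)$. For this design, Theorem 2(a) gives $\hat s=o_P(n^{-1/2})$; see Appendix E. The HOOI interval thus has asymptotic relative efficiency zero at almost all entries with $\sum_k\|v_k\|^2\asymp1/n$.

## 6 Related Work

The closest work is Agterberg and Zhang (2024). Tensor inference is also studied by Xia et al. (2022), Cai et al. (2020), Ma and Xia (2024), and Xu et al. (2025). These papers do not adapt their estimators to an unknown array of noise laws. Li et al. (2026) and Huang and Gu (2026) obtain efficient low-rank inference with heterogeneous information, given a specified likelihood or estimable variances. Zhou and Chen (2025) give a different heteroskedastic initialization that is free of the condition number.

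Adaptation to a common error law goes back to Stone (1975) and Bickel (1982). Montanari et al. (2018) treat matrix denoising, and Compton and Schramm (2026) give finite-sample results for regression. Step 5 of Algorithm 2 follows the use of growing sets of moment conditions by Chamberlain (1987) and Newey (1988). The appearance of mixture information for incidental variances is classical (Bickel and Klaassen, 1986). The additional difficulty here is that the noise laws depend on unobserved labels of every fiber.

Our landmarks are inspired by the proof of the Aldous–Hoover theorem (see Kallenberg, 2005) and by its connection to hypergraph regularity (Tao, 2007). We analyze them with the box norm of Gowers (2007).

For unknown rank, Carpentier et al. (2018) study adaptive Frobenius confidence sets for matrices. Agterberg (2026) finds an information-theoretic obstacle to adaptive inference for subspace error, and Xie and Huang (2026) study computational barriers to testing functionals in sparse regression. The obstacle in Theorem 5 concerns a single entry, is purely computational, and remains at arbitrarily strong signal.

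## 7 Discussion

Our efficiency results are asymptotic. The proof of Theorem 2 uses compactness and gives no rate, and we have not evaluated the procedure numerically. We keep the ranks and incoherence fixed, assume comparable dimensions, and require more than four moments. Relaxing these conditions, and obtaining efficiency for dense linear functionals, remain open. It would also be useful to determine how the length in Section 4 decreases with superpolynomial running time.

## Appendix A. Analysis Preliminaries

We use two known bounds.

**(F1)** (Vershynin, 2011, Theorem 1.1.) Let $A$ be an $N\times b$ matrix with independent centered entries whose $q$-th moments are bounded, where $q>4$. For deterministic $B\in\mathbb R^{a\times N}$, we have $\mathbb E\|BA\|\lesssim\|B\|(\sqrt a+\sqrt b)$.

**(F2)** (Boedihardjo, 2024, Theorem 1.1.) Let $\mathcal G$ have independent standard Gaussian entries and dimensions $O(p)$, and let $\mathcal B$ be deterministic. The entrywise product satisfies $\mathbb E\|\mathcal B\circ\mathcal G\|_{\rm inj}\lesssim b\log^2p$, where $b$ is the largest Euclidean norm of a fiber of $\mathcal B$.

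**Lemma 1 (Noise Bounds).** *There is $\delta\in(0,1/4]$, depending on $d$ and $q$, such that $\mathbb E\|\mathcal Z\|_{\rm inj}\lesssim p^{d/4-\delta}$. For $Z=\mathcal M_k(\mathcal Z)$, we also have $\mathbb E\|\mathrm{offdiag}(ZZ^\top)\|\lesssim p^{d/2}$.*

*Proof.* By the Marcinkiewicz–Zygmund inequality, the centered squared norm of a fiber has absolute moment of order $q/2$ at most $Cp^{q/4}$. There are $O(p^{d-1})$ fibers, so the expected largest squared norm is $O(p+p^{1/2+2(d-1)/q})$. Both exponents are less than $d/2$. Gaussian symmetrization and (F2) give the first claim.

Let $I$ be a uniformly random set of rows, with coordinate projection $\Pi_I$. Then $\mathrm{offdiag}(ZZ^\top)=4\,\mathbb E_I[\Pi_IZZ^\top\Pi_{I^c}]$. The two row blocks are independent. Applying (F1) twice gives $\mathbb E\|Z_IZ_{I^c}^\top\|\lesssim\sqrt p\,\mathbb E\|Z_I\|\lesssim\sqrt{pn}$. ∎

We fix this $\delta$. Under Assumption 3, $\sqrt p/\lambda=o(p^{-\delta})$.

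**Lemma 2 (Deleting Slices).** *Let $B_k$ omit $O(\log p)$ indices of mode $k$, and let $\mathcal S$ be the restriction of $\mathcal T\in\Theta(R,\mu)$ to $\prod_kB_k$. For large $p$, $\mathcal S\in\Theta(R,\sqrt2\mu)$ has the same rank as $\mathcal T$, and $\lambda(\mathcal S)\ge2^{-d/2}\lambda$.*

*For $h\notin B_k$ there is $a_{k,h}$ in the column space of $\mathcal M_k(\mathcal S)$ with $\|a_{k,h}\|\le\sqrt2\mu/\sqrt p$ that expresses row $h$ of $U_k$ as a combination of the rows in $B_k$. With $a_{k,j}=\mathbf 1_j$ for $j\in B_k$,*
$$\mathcal T_e=\mathcal S(a_{1,e_1},\dots,a_{d,e_d})\quad\text{for all }e.$$

*Proof.* Let $U$ consist of the rows of $U_k$ in $B_k$. Then $U^\top U\succeq I/2$, which gives the first assertions. If $w$ is row $h$ of $U_k$, take $a_{k,h}=U(U^\top U)^{-1}w$. ∎

The first two bounds below are of the type proved by Koch and Lubich (2010).

**Lemma 3 (Tangent Spaces).** *Let $\mathcal S,\mathcal S'$ have rank $\mathbf r$, and put $\epsilon=\|\mathcal S-\mathcal S'\|_F$ and $\lambda=\lambda(\mathcal S)$. Then*
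$$\|\mathcal P_{\mathcal S}-\mathcal P_{\mathcal S'}\|\lesssim\epsilon/\lambda,\qquad\|\mathcal S-\mathcal P_{\mathcal S'}\mathcal S\|_F\lesssim\epsilon^2/\lambda.$$
*If $\mathcal H=\mathcal P_{\mathcal S}\mathcal H$ and $\|\mathcal H\|_F\le\lambda$, then $\mathcal S+\mathcal H$ is within $C\|\mathcal H\|_F^2/\lambda$ of a tensor of rank at most $\mathbf r$.*

*Proof.* We have $\|(I-P_k')\mathcal M_k(\mathcal S)\|_F\le\epsilon$. Since the ranks agree, $\|P_k-P_k'\|\le\epsilon/\lambda$, and likewise $\|Q_k-Q_k'\|\le\epsilon/\lambda$. The first bound follows from (1).

For the second, expand $\mathcal S$ using $I=P_k'+(I-P_k')$ in each mode. Terms with at least two complementary projections have norm at most $\epsilon^2/\lambda$. After subtracting (1), the other terms are
$$(I-P_k')\mathcal M_k(\mathcal S)\,Q_k(I-Q_k')\bigotimes_{l\ne k}P_l',$$
which obey the same bound.

Finally, write $\mathcal S=\mathcal C\times_1U_1\cdots\times_dU_d$. The tangent vector $\mathcal H$ is the orthogonal sum of the variations caused by a core increment $\dot{\mathcal C}$ and by factor increments $\dot U_k\perp U_k$. Hence $\|\dot{\mathcal C}\|_F$, $\|\mathcal C\times_k\dot U_k\|_F$ and $\lambda\|\dot U_k\|$ are at most $\|\mathcal H\|_F$. Expanding the tensor with core $\mathcal C+\dot{\mathcal C}$ and factors $U_k+\dot U_k$ proves the last claim. ∎

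**Lemma 4 (The Pilot).** *Run Algorithm 1 on $\mathcal S+\mathcal Z$, where $\mathcal S$ is as in Lemma 2 and $\mathcal Z$ is the noise on the same indices.*

*(a) If the input ranks lie between those of $\mathcal S$ and $R$, then $\mathbb E\|\mathcal S^0-\mathcal S\|_F\lesssim p^{d/4}$.*

*(b) Under Assumption 3, $\hat{\mathcal S}$ has rank $\mathbf r$ with probability tending to one, and $\Delta=\hat{\mathcal S}-\mathcal S$ satisfies*
$$\|\Delta\|_F=O_P(\sqrt p),\qquad\|\Delta-\mathcal P_{\mathcal S}\mathcal Z\|_F=O_P(p^{1/2-\delta}).$$

*Proof.* (a) Write a matricization as $Y=S+Z$, and let $Q$ project onto the row space of $S$. Then
$$YY^\top=YQY^\top+D+E,\qquad D=\mathrm{diag}(ZZ^\top),\quad E=\mathrm{offdiag}(ZZ^\top)-ZQZ^\top.$$
Put $\beta=\|\mathrm{offdiag}(ZZ^\top)\|+\|ZQ\|^2$, so that $\|E\|\le\beta$. Lemma 1 and $\mathbb E\|ZQ\|_F^2\lesssim p$ give $\mathbb E\beta\lesssim p^{d/2}$.

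The objective in Step 1, minus $D_{jj}$, equals
$$\|QY^\top(\mathbf 1_j-a)\|^2+a^\top(D-D^t)a+(\mathbf 1_j-a)^\top E(\mathbf 1_j-a).$$
The first term is nonnegative. Lemma 2, applied to $\mathcal S$ with one index deleted, supplies a feasible $a$ with $S^\top(\mathbf 1_j-a)=0$. At this $a$, the first term is at most $5\beta/4$. Consequently
$$\|D^{t+1}-D\|\le\tfrac14\|D^t-D\|+3\beta.$$
Thus $YY^\top-D^{t_0}$ is within $\beta'=5\beta+p^{-d}\|D\|$ of $YQY^\top$, and $\mathbb E\beta'\lesssim p^{d/2}$.

The rank of $YQY^\top$ is at most the input rank. Weyl's inequality therefore gives $\|(I-\hat P_k)YQ\|^2\le2\beta'$, so $\|(I-\hat P_k)S\|_F\lesssim\sqrt{\beta'}$. Sum over the modes, and bound the projected noise by (2) and Lemma 1.

(b) Put $\epsilon_t=\|\mathcal S^t-\mathcal S\|_F$, $\zeta=\|\mathcal Z\|_{\rm inj}$ and $\mathcal H=\mathcal P_{\mathcal S}\mathcal Z$. The tangent space has dimension $O(p)$, so $\|\mathcal H\|_F=O_P(\sqrt p)$. If $\epsilon_t<\lambda(\mathcal S)$, then $\mathcal S^t$ has rank $\mathbf r$. The range of $\mathcal P_{\mathcal S^t}-\mathcal P_{\mathcal S}$ consists of tensors with ranks at most $4R$. Lemma 3 and (2) give
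$$\|\mathcal P_{\mathcal S^t}(\mathcal S+\mathcal Z)-\mathcal S-\mathcal H\|_F\lesssim(\epsilon_t+\zeta)\epsilon_t/\lambda.\tag{5}$$
Now $\epsilon_0+\zeta+\|\mathcal H\|_F=o_P(\lambda)$. With probability tending to one, the HOSVD bound and induction therefore give $\epsilon_{t+1}\le C\|\mathcal H\|_F+\epsilon_t/4$ for all $t$. In particular $\epsilon_{t_0}=O_P(\sqrt p)$.

At $t=t_0$, the right side of (5) is $O_P(p^{1/2-\delta})$. By the last claim of Lemma 3, the final truncation changes its argument by at most the same order. ∎

## Appendix B. Proof of Validity of the Confidence Intervals (Theorem 1)

Let $\mathcal F$ be generated by $i$, the landmarks, and the noise outside the disjoint sets $E_1,\dots,E_d$. The pilot is $\mathcal F$-measurable. So is $W_e$ for $e\in E_k$, because each entry in a context has a landmark coordinate.

Let $\mathcal S$, $a_{k,h}$ and $\Delta$ be as in Lemmas 2 and 4. We work on the event that the pilot has rank $\mathbf r$. By Lemma 4(b) and Chebyshev's inequality,
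$$\langle\Delta,\mathcal A\rangle=\tilde O_P(p^{1/2-\delta})\|\mathcal A\|_F\quad\text{for }\mathcal A\text{ independent of the bulk noise}.\tag{6}$$
All union bounds below involve only polylogarithmically many terms. We write $L$ for a power of $\log p$ that may change between occurrences.

### B.1 Preliminary Lemmas

Let $X_k$ have rows $x_{k,e}$, $e\in E_k$. The output of Algorithm 2 does not depend on the choice of basis $\hat X_k$, so we take the basis closest to $X_k$. Define $u_{k,h}$ by
$$\mathcal M_k(\hat{\mathcal S})^\top(\tilde a_{k,h}-a_{k,h})=\hat X_ku_{k,h},$$
and write $u_k=u_{k,i_k}$.

**Lemma 5 (Fitted Values).**

*(a) $\|\hat X_k-X_k\|_F+\max_e\|\hat x_e\|+\sqrt n\|b_k-v_k\|=\tilde O_P(p^{-\delta})$, and $\max_{h\notin B_k}\|u_{k,h}\|=\tilde O_P(1)$.*

*(b) $\tilde{\mathcal T}_i-\mathcal T_i=\sum_kb_k^\top u_k+\tilde O_P(p^{-\delta}n^{-1/2})$.*

*(c) For each $k$, the vectors $\epsilon^\nu=(\tilde{\mathcal Z}_{e[\nu]}-\mathcal Z_{e[\nu]})_{e\in E_k}$, $\nu\in\{0,\dots,m\}^d$, have norms $\tilde O_P(1)$. They all lie in an $\mathcal F$-measurable subspace of dimension at most $L$.*

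Define $G_k,J_k,\Omega_k$ as in Step 4, with $(\mathcal Z_e,W_e)$ in place of $(\tilde{\mathcal Z}_e,\tilde W_e)$. Let $\bar J_k$ and $\bar\Omega_k$ be the conditional expectations of $J_k$ and $\Omega_k$ given $\mathcal F$.

**Lemma 6 (Moment Expansions).** *We have $\|G_k\|=\tilde O_P(1)$ and*
$$\|\hat J_k-\bar J_k\|+\|\hat\Omega_k-\bar\Omega_k\|+\|\hat G_k-G_k+\hat J_ku_k\|=\tilde O_P(p^{-\delta}).$$

### B.2 Proof of Theorem 1

The program in Step 5 has solution $\Omega^{-1}J(J^\top\Omega^{-1}J)^{-1}b$. Let $\bar c_k$ be the solution for $(\bar\Omega_k,\bar J_k,v_k)$, and set $\bar s^2=\tau/n+\sum_k\bar c_k^\top\bar\Omega_k\bar c_k$.

With probability tending to one, both versions of the program satisfy $\tau I\preceq\Omega\preceq LI$ and $\|J\|\le L$. Also $J^\top J\succeq I$, because the feature $z$ contributes an identity block. Lemmas 5 and 6 and the resolvent identity give $\|\bar c_k\|\le Ln^{-1/2}$ and
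$$\sqrt n\|\hat c_k-\bar c_k\|+n|\hat s^2-\bar s^2|=\tilde O_P(p^{-\delta}).$$
In particular $\hat s/\bar s\to1$ in probability.

Since $\hat J_k^\top\hat c_k=b_k$, the terms involving $u_k$ in Lemmas 5(b) and 6 cancel. Hence
$$\hat{\mathcal T}_i-\mathcal T_i=\sum_k\sum_{e\in E_k}\chi_e+\tilde O_P(p^{-\delta}n^{-1/2}),\qquad\chi_e=\bar c_k^\top\big(\hat x_e\otimes\mathbf g(\mathcal Z_e,W_e)\big).\tag{7}$$
Given $\mathcal F$, the $\chi_e$ are independent and centered, with total variance $V\le\bar s^2$. Their third absolute moments sum to at most
$$Ln^{-3/2}\sum_e\|\hat x_e\|^3=\tilde O_P(p^{-\delta}n^{-3/2})=o_P(\bar s^3).$$
Lindeberg's replacement argument shows that, against smooth test functions, the conditional law of $(\hat{\mathcal T}_i-\mathcal T_i)/\hat s$ approaches $N(0,V/\bar s^2)$. This variance is at most one, which proves the coverage claim.

Finally, $b_k\otimes\mathbf 1_1$ is feasible in Step 5. By Lemmas 5 and 6, its objective value is the $k$-th term of $s_{\rm HOOI}^2$ plus $o_P(1/n)$. Here the entries of the slice outside $E_k$ are negligible, since they form an $O(m/p)$ fraction of it. ∎

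### B.3 Proofs of the Preliminary Lemmas

*Proof of Lemma 5.* (a) The columns of $X_k$ span the row space of $\mathcal M_k(\mathcal S)$, and $X_k^\top X_k=I-O(m/p)$. The row and column spaces of $\mathcal M_k(\hat{\mathcal S})$ are within $O_P(\sqrt p/\lambda)$ of those of $\mathcal M_k(\mathcal S)$. This bounds $\hat X_k-X_k$, and hence the rows of $\hat X_k$.

Let $z_{k,h}$ be the noise in $y_{k,h}$, which is independent of the pilot. Then
$$u_{k,h}=\hat X_k^\top\big(z_{k,h}-\mathcal M_k(\Delta)^\top a_{k,h}\big)=\tilde O_P(1).$$
Split $\tilde a_{k,h}-a_{k,h}$ along the column space of $\mathcal M_k(\hat{\mathcal S})$ and its complement. This gives
$$\|\tilde a_{k,h}-a_{k,h}\|\lesssim\big(\|u_{k,h}\|+\|\Delta\|_F\|a_{k,h}\|\big)/\lambda=\tilde O_P(p^{-1/2-\delta}).\tag{8}$$
Since $v_k=X_k^\top\bigotimes_{l\ne k}a_{l,i_l}$, the bound on $b_k-v_k$ follows.

(b) Write $a_k=a_{k,i_k}$ and $\tilde a_k=\tilde a_{k,i_k}$. By (6), $\hat{\mathcal S}(a_1,\dots,a_d)=\mathcal T_i+\tilde O_P(p^{-\delta}n^{-1/2})$. Expand the left side around $(\tilde a_1,\dots,\tilde a_d)$. The constant term is $\tilde{\mathcal T}_i$, and the linear terms are $-b_k^\top u_k$.

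In each remaining term, contract one difference $\tilde a_k-a_k$ first. The result has Frobenius norm $\|u_k\|$. At least one other factor is also a difference, so by (8) the term is $\tilde O_P(p^{-\delta}n^{-1/2})$.

(c) Put $N=\{k\}\cup\{l:\nu_l\ne0\}$. The values $\tilde{\mathcal T}_{e[\nu]}$ are entries of $\hat{\mathcal S}$ contracted in the modes in $N$. By the same telescoping, this contraction differs from the true one by $\tilde O_P(p^{-(|N|-1)/2})$ in Frobenius norm. Each entry is repeated $O(p^{|N|-1})$ times as $e$ ranges over $E_k$. Thus $\|\epsilon^\nu\|=\tilde O_P(1)$.

Whatever the contraction vectors are, $(\tilde{\mathcal T}_{e[\nu]})_e$ lies in the span of at most $R^d$ products of singular vectors of the pilot. Add the vector $(\mathcal T_{e[\nu]})_e$, and sum these spaces over $\nu$. ∎

*Proof of Lemma 6.* Let $\Pi$ project onto the subspace in Lemma 5(c), and put $\pi_e=\Pi_{ee}$ and $\epsilon_e=(\epsilon_e^\nu)_\nu$. With probability tending to one,
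$$\|\epsilon_e\|^2\le L\pi_e,\qquad\sum_e\pi_e\le L.$$
The features and their first two derivatives are bounded by $L(1+|z|)$, and $\|\partial_z\mathbf g\|\le L$. Therefore
$$\|\hat J_k-J_k\|+\|\hat\Omega_k-\Omega_k\|\le L\sum_e\|\hat x_e\|^2(1+\mathcal Z_e^2)\sqrt{\pi_e}.$$
By Cauchy–Schwarz, the right side has conditional mean at most $L\max_e\|\hat x_e\|$. Each entry of $J_k$ and $\Omega_k$ has conditional variance at most $L\max_e\|\hat x_e\|^2$. Also $\mathbb E[\|G_k\|^2\mid\mathcal F]\le L$. This proves every claim except the expansion of $\hat G_k$.

Expand $\hat G_k$ to first order in $\epsilon_e$. The remainder is at most
$$L\max_e\|\hat x_e\|\sum_e(1+|\mathcal Z_e|)\pi_e=\tilde O_P(p^{-\delta}).$$

Consider the linear term for a context coordinate $\nu\ne0$. Each of its components has the form $\langle w,\epsilon^\nu\rangle=\langle\Pi w,\epsilon^\nu\rangle$, with $w_e=(\hat x_e)_j\,\phi(\mathcal Z_e)\,\partial_\nu h(W_e)$. Given $\mathcal F$, the $w_e$ are independent and centered. Hence $\mathbb E[\|\Pi w\|^2\mid\mathcal F]\le L\max_e\|\hat x_e\|^2$, and this term is $\tilde O_P(p^{-\delta})$.

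For $\nu=0$, we have $\epsilon^0=-\hat X_ku_k-\mathcal M_k(\Delta)^\top a_k$. The first part contributes $-J_ku_k$. In the contribution of the second part, replacing $\hat x_e$ by $x_{k,e}$ costs at most $L\|\hat X_k-X_k\|_F\|\Delta\|_F\|a_k\|=\tilde O_P(p^{-\delta})$. Each component is then $-\langle\Delta,\mathcal A\rangle$, where $\mathcal A$ is the tensor product of $a_k$ and the array
$$\big((x_{k,e})_j\,\partial_zg(\mathcal Z_e,W_e)\big)_{e\in E_k}.$$
This tensor is independent of the bulk noise and has norm at most $Lp^{-1/2}$. Equation (6) completes the proof. ∎

## Appendix C. Proof of Adaptivity (Theorem 2)

### C.1 Preliminary Lemma: Contexts Capture All Fiber Labels

In this appendix, $\operatorname{avg}_e$ ranges over tuples with no landmark coordinate, and trigonometric polynomials have rational frequencies.

A *cylinder product* is an array $\prod_kc_k(e)$, where $c_k$ is complex, $|c_k|\le1$, and $c_k(e)$ does not depend on $e_k$. Let $\mathcal U_M$ contain the real arrays bounded by one that are linear combinations of cylinder products with coefficients of total modulus at most $M$.

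**Lemma 7.** *Let $f$ be continuous with $|f(z)|\lesssim1+z^2$. Put $F_e=\mathbb Ef(\mathcal Z_e)$ and $C_f=\sup_{p,e}|F_e|$, and draw the landmarks uniformly. Every sequence of models has a subsequence with the following property. For each $\eta>0$ there is a trigonometric polynomial $h$, with $|h|\le C_f$, such that for all $M$,*
$$\limsup_{p\to\infty}\mathbb E\sup_{u\in\mathcal U_M}\big|\operatorname{avg}_e(F_e-h(W_e))u_e\big|\le\eta.$$

It is essential that $h$ does not depend on $M$, because we will use test arrays built from $h$.

### C.2 Proof of Theorem 2

(a) The optimal value in Step 5 is $b_k^\top\hat{\mathbf I}_k^{-1}b_k$, where $\hat{\mathbf I}_k=\hat J_k^\top\hat\Omega_k^{-1}\hat J_k$. By Lemma 5(a), it suffices to prove
$$\hat{\mathbf I}_k\succeq\mathbf I_k(\psi)-o_P(1)I.\tag{9}$$
It is enough to do so along a further subsequence of an arbitrary subsequence.

**Step 1: Comparison with a fixed combination of features.** Let $g=\beta^\top\mathbf g$ be fixed, and put $\Gamma=I\otimes\beta$. Expanding a square gives
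$$\hat{\mathbf I}_k\succeq\Gamma^\top\hat J_k+\hat J_k^\top\Gamma-\Gamma^\top\hat\Omega_k\Gamma.$$
By Lemmas 5 and 6, and since $\tau\to0$,
$$\hat{\mathbf I}_k\succeq\sum_{e\in E_k}\gamma_e\big(g(\cdot,W_e)\big)x_{k,e}x_{k,e}^\top-o_P(1)I.\tag{10}$$

**Step 2: Choosing the combination.** Index the functions in the fiber rule by $j\in[K]^d$, and let $j(e)$ be the label of $e$. Fix $\eta\in(0,1)$. Apply Lemma 7 to each $f_j=2\psi_j'-\psi_j^2$ along a common subsequence, obtaining $h_j$. Put $F_{j,e}=\gamma_e(\psi_j)$.

The weights $\exp(h_j/\eta)/\sum_{j'}\exp(h_{j'}/\eta)$ give a weighted average of the $h_j$ that is at least $\max_jh_j-\eta\log K^d$. Approximate these weights uniformly within $\eta$ by polynomials in the bounded functions $(h_j)_j$. The approximants $w_j$ are trigonometric polynomials. Thus $g=\sum_jw_j\psi_j$ is a finite combination of features.

Concavity of $\gamma_e$ gives
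$$\gamma_e\big(g(\cdot,W_e)\big)-\gamma_e(\psi_e)\ge A_e-C\eta,\qquad A_e=\sum_j\big(w_j(W_e)-1_{\{j(e)=j\}}\big)\big(F_{j,e}-h_j(W_e)\big),\tag{11}$$
where $C$ does not depend on $\eta$.

**Step 3: Averaging over slices.** We may draw the landmarks first and then draw $i$ uniformly from the remaining indices. Fix coordinates $a,b$, and put $t_e=n(x_{k,e})_a(x_{k,e})_b=O(1)$. Then
$$\mathbb E\Big|\sum_{e\in E_k}A_e(x_{k,e})_a(x_{k,e})_b\Big|\le C\,\mathbb E\sup_{\theta\in\{\pm1\}^{p_k}}\operatorname{avg}_eA_et_e\theta_{e_k}+o(1).$$

The arrays $t_e$, $\theta_{e_k}$ and $1_{\{j(e)=j\}}$ are bounded multiples of cylinder products. Each coordinate of $W_e$ ignores at least one coordinate of $e$, so $\exp(\sqrt{-1}\langle\xi,W_e\rangle)$ is also a cylinder product. Hence
$$\big(w_j(W_e)-1_{\{j(e)=j\}}\big)t_e\theta_{e_k}\in C\,\mathcal U_M,$$
with $M$ independent of $p$ and $C$ independent of $\eta$. By Lemma 7, the expectation above is at most $C\eta+o(1)$. Combine this with (10) and (11), and let $\eta\to0$. This proves (9).

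(b) For the fiber rule in the definition of structured noise, (3) gives $\limsup\mathbb E\|\mathbf I_k-\mathbf I_k(\psi)\|\le C\eta$. Since $\mathbf I_k\succeq\sigma^{-2}I$, (9) yields $\hat s^2\le s_*^2+o_P(1/n)$.

Conversely, the variables in (7) satisfy $\sum_{e\in E_k}\mathbb E[\chi_e\varrho_e\mid\mathcal F]\hat x_e=\bar J_k^\top\bar c_k=v_k$. With $w=\mathbf I_k^{-1}v_k$, expanding $\sum_e\mathbb E[(\chi_e-\varrho_ew^\top\hat x_e)^2\mid\mathcal F]\ge0$ gives
$$\sum_{e\in E_k}\mathbb E[\chi_e^2\mid\mathcal F]\ge2w^\top v_k-\sum_{e\in E_k}I_e(w^\top\hat x_e)^2=v_k^\top\mathbf I_k^{-1}v_k-o_P(1/n).$$
Here regularity ensures that the $I_e$ are bounded. Since $V\le\bar s^2$, the quantities $V$, $\bar s^2$ and $\hat s^2$ all equal $s_*^2+o_P(1/n)$. The Gaussian approximation following (7) finishes the proof. ∎

### C.3 Proof of Lemma 7

In each mode, list the indices in uniformly random order, numbered from zero. Treat index zero as the current entry and the subsequent indices as landmarks. The finite-dimensional laws of the relabeled array $(\mathcal Z_\nu,F_\nu)_\nu$ are tight. Pass to a subsequence along which all of them converge.

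In the limiting array, put $H=\mathbb E[F_0\mid\mathcal Z_\nu,\ \nu\ne0]$. For a function $h$ of the context, write $\|H-h\|_2$ for the $L^2$ distance under the limiting law.

This distance can be made arbitrarily small by trigonometric polynomials with $|h|\le C_f$. Indeed, martingale convergence reduces to finitely many coordinates. We then approximate by a continuous compactly supported function with the same bound, periodize with period $2\pi N$ for a large integer $N$, and take Fejér means.

For a real array $A$, define the box norm by
$$\|A\|_\square^{2^d}=\operatorname{avg}_{e^0,e^1}\prod_{\omega\in\{0,1\}^d}A_{e^\omega},\qquad e^\omega=(e_1^{\omega_1},\dots,e_d^{\omega_d}).$$
Applying Cauchy–Schwarz once in each mode gives $|\operatorname{avg}_eA_eu_e|\le\|A\|_\square$ for every cylinder product $u$. We claim that
$$\limsup_p\mathbb E\|F-h(W)\|_\square^{2^d}\le C\|H-h\|_2,\tag{12}$$
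with $C$ independent of the trigonometric polynomial $h$, provided $|h|\le C_f$.

Pairs $e^0,e^1$ that share a coordinate contribute $O(1/p)$. For the other pairs, condition on the indices and on all the contexts. The variables $\mathcal Z_{e^\omega}$ are then independent, so we may replace $F_{e^\omega}$ by $f(\mathcal Z_{e^\omega})$ for every $\omega\ne0$. The expectation becomes
$$\mathbb E\big[(F_{e^0}-h(W_{e^0}))D\big]+o(1),\qquad D=\prod_{\omega\ne0}\big(f(\mathcal Z_{e^\omega})-h(W_{e^\omega})\big).$$

Now regard $e^1$ as one more landmark after those used by $h$. Then $D$ is a fixed continuous function of the enlarged context of $e^0$. Conditional independence and the fourth moment bound give $\mathbb ED^2\le C$. By uniform integrability, the expectation converges to
$$\mathbb E[(F_0-h)D]=\mathbb E[(H-h)D]$$
in the limiting array. Cauchy–Schwarz proves (12).

Finally, choose $h$ with $\|H-h\|_2\le\eta$, and let $h'$ be a second approximant. For $u\in\mathcal U_M$,
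$$|\operatorname{avg}_e(F_e-h(W_e))u_e|\le M\|F-h'(W)\|_\square+\operatorname{avg}_e|h(W_e)-h'(W_e)|.$$
The limiting expectation of the last term is at most $\eta+\|H-h'\|_2$. Apply (12) to $h'$, and let $\|H-h'\|_2\to0$. ∎

## Appendix D. Proof of Inference Without the Rank (Theorem 4)

Put $\rho=\sqrt2\mu/\sqrt p$. Let $\mathcal S$ and $a_k=a_{k,i_k}$ be as in Lemma 2, and let $\Delta=\hat{\mathcal S}-\mathcal S$.

The fitted vector in (4) is the projection of $y_k$ onto a closed convex set. This set contains $\mathcal M_k(\hat{\mathcal S})^\top a_k$ and lies in the row space of $\mathcal M_k(\hat{\mathcal S})$. Let $\hat Q_k$ project onto that row space, and let $z_k$ be the noise in $y_k$. Convex projection is nonexpansive, so
$$\|\mathcal M_k(\hat{\mathcal S})^\top(\check a_k-a_k)\|\le\|\hat Q_k(y_k-\mathcal M_k(\hat{\mathcal S})^\top a_k)\|\le\rho\|\Delta\|_F+\|\hat Q_kz_k\|.$$
Independence gives $\mathbb E\|\hat Q_kz_k\|\le\sigma\sqrt R$. Replace $\check a_k$ by $a_k$ one mode at a time, and then replace $\hat{\mathcal S}$ by $\mathcal S$. This yields
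$$\mathbb E|\check{\mathcal T}_i-\mathcal T_i|\le(d+1)\rho^d\,\mathbb E\|\Delta\|_F+d\rho^{d-1}\sigma\sqrt R.$$

Part (a) follows from Lemma 4(a). In part (b), optimality of the pilot gives $\|\Delta\|_F^2\le2\langle\mathcal Z,\Delta\rangle$, so $\|\Delta\|_F\lesssim\|\mathcal Z\|_{\rm inj}$ by (2). For subgaussian noise, a union bound over $1/(2d)$-nets of the $d$ unit spheres gives $\mathbb E\|\mathcal Z\|_{\rm inj}\lesssim\sqrt p$. The coverage statements follow from Markov's inequality. ∎

## Appendix E. Proofs of Applications

*Proof of Corollary 1.* (a) The variances lie in a compact subset of $(0,\infty)$, which gives regularity. Round each parameter to a fine grid, and include it in the label of a mode along which it is constant. Uniform continuity gives the required fiber rule.

Now take a bounded tensor of bounded Tucker rank. In each factor matrix, choose a square submatrix of maximal absolute determinant. By Cramer's rule, every row is a combination of the chosen rows with coefficients in $[-1,1]$. Each entry is therefore a fixed polynomial in these coefficients and in the entries of a subtensor of bounded size. Apply this to the variance tensor, or to $\mathcal T$ in the Bernoulli and Poisson cases.

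(b) The mixing laws on $[c,1/c]$ form a weakly compact set. The mixture density and its derivative depend continuously on the mixing law, and $|\varrho(z)|\le|z|/c^2$. By dominated convergence, $\mathbb E(\psi-\varrho)^2$ is continuous in the mixing law.

By uniqueness of Fourier transforms, $\Psi$ is dense among the odd functions in $L^2$ of any symmetric law with finite variance. A finite subcover gives regularity. To obtain a fiber rule, choose one approximant for each label class. The choice may depend on $p$, but it has finitely many values and can be included in $\ell_1$.

(c) The conditional law at $e$ is a fixed measurable function of independent uniform variables indexed by the restrictions $(e_k)_{k\in N}$, for $N\subsetneq[d]$ (Kallenberg, 2005, Chapter 7). Condition on the variable for $N=\emptyset$.

By regularity, an approximating $\psi$ can be selected measurably from a finite set. Outside a set of arbitrarily small measure, this selection agrees with a step function on dyadic boxes. Each latent variable is constant along some mode, so the step function is a fiber rule. The strong law for dissociated arrays controls its average error. ∎

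*Proof of the claim in Remark 4.* All entries have the same mixture density $f$, and $f(z)\to\infty$ as $z\to0$. Suppose the gains were bounded on $\Psi$. Then $(\mathbb E\psi')^2\le C\,\mathbb E\psi^2$, and the Riesz theorem would give an odd $\varrho\in L^2(f)$ with $\mathbb E\psi'=\mathbb E\psi\varrho$.

Taking $\psi(z)=\sin\omega z$ and comparing Fourier transforms gives $f'=-\varrho f\in L^1$ in the sense of distributions. This would make $f$ bounded, a contradiction. Constant fiber rules therefore have arbitrarily large gain, and Theorem 2(a) applies. ∎

## Appendix F. Proofs of Lower Bounds

### F.1 Proof of Theorem 3

**Step 1: Local alternatives.** Put $\theta_k=u\,\mathbf I_k^{-1}v_k/s_*$. Then
$$\sum_k\theta_k^\top\mathbf I_k\theta_k=u^2,\qquad\sum_kv_k^\top\theta_k=us_*,\qquad\|\theta_k\|\le\sigma|u|.$$
Define $\mathcal T^u$ by keeping the core of $\mathcal T$ and adding $\Lambda_k^{-1}\theta_k$ to row $i_k$ of $U_k$, for each $k$. These increments are $o(p^{-1/2})$. The rank is therefore unchanged, and the incoherence and $\lambda$ change by factors $1+o(1)$.

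Let $t_e=\mathcal T_e^u-\mathcal T_e$, which vanishes outside the $d$ slices through $i$. Contracting one increment with the core gives norm $\|\theta_k\|$. Consequently
$$t_e=\sum_{k:e_k=i_k}x_{k,e}^\top\theta_k+o(n^{-1/2}),$$
and the remainder is zero except on the $O(n/p)$ entries shared by two slices. Regularity bounds the $I_e$, so $s_*\asymp n^{-1/2}$. We conclude that
$$\max_e|t_e|\lesssim n^{-1/2},\qquad\sum_et_e^2I_e\to u^2,\qquad t_i/s_*\to u.$$

**Step 2: Local asymptotic normality.** We construct $\mathbb P_u$, with signal $\mathcal T^u$, so that under $\mathbb P_0$
$$\log\frac{d\mathbb P_u}{d\mathbb P_0}=\sum_et_e\varrho_e(\mathcal Z_e)-\frac{u^2}2+o_P(1).\tag{13}$$

In the symmetric model, keep the noise laws. Clipping the approximants in Definition 2 shows that the $\varrho_e$ are uniformly approximable in $L^2(f_e)$ by finitely many bounded Lipschitz functions $\psi$. In particular, the variables $\varrho_e(\mathcal Z_e)^2$ are uniformly integrable.

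The functions $\psi\sqrt{f_e}$ have derivatives bounded in $L^2(\mathbb R)$. Hence translation is uniformly continuous in $L^2(\mathbb R)$ on the family $(\sqrt{f_e})'=-\varrho_e\sqrt{f_e}/2$. The location families are thus uniformly differentiable in quadratic mean. The usual expansion of the likelihood ratio gives (13); see the proof of Theorem 7.2 in van der Vaart (1998).

In the mean-zero model, put
$$\bar z=z1_{\{|z|\le p^{1/4}\}},\qquad\varphi_e(z)=\frac{\bar z-\mathbb E\bar{\mathcal Z}_e}{\mathbb E[\mathcal Z_e\bar{\mathcal Z}_e]}.$$
Multiply the law of $\mathcal Y_e-\mathcal T_e$ by $1+t_e\varphi_e$. This factor is uniformly $1+o(1)$, integrates to one, and shifts the mean by exactly $t_e$. The variances are bounded below, so $\mathbb E(\varphi_e-\varrho_e)^2\to0$ uniformly. Expanding $\sum_e\log(1+t_e\varphi_e)$ gives (13).

**Step 3: Completing the proof.** By Step 1 and Lindeberg's theorem, the sum in (13) is $u\xi_p+o_P(1)$, where $\xi_p$ does not depend on $u$ and converges in law to $N(0,1)$. The local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) then gives, for every estimator $\hat\theta$,
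$$\sup_{F\subset\mathbb R\text{ finite}}\liminf_p\max_{u\in F}\mathbb P_u\big(|\hat\theta-\mathcal T_i^u|>ts_*\big)\ge\mathbb P(|N(0,1)|>t)>\alpha.$$
Suppose that along a subsequence the length of $\mathrm{CI}$ is at most $2ts_*$ with $\mathbb P_0$-probability tending to one. By contiguity, the same holds under every $\mathbb P_u$. The midpoint of $\mathrm{CI}$ then contradicts the last display along that subsequence. ∎

### F.2 Proof of Theorem 5

Suppose the probability in the theorem exceeds $2\alpha+\eta$ along a subsequence, for some $\eta>0$. We construct a test between $\mathcal G$ and $p^{-d/4-\varepsilon/2}\mathcal X+\mathcal G$.

Let $K=\lceil\log p\rceil$ and $\beta=p^{-d/4-\varepsilon/2}/\sqrt K$, which exceeds $p^{-d/4-\varepsilon}$ for large $p$. We use the standard device of Gaussian cloning. Append $K-1$ fresh standard Gaussian tensors to the input, and mix the $K$ tensors by an orthogonal matrix whose first column has all entries $K^{-1/2}$. Multiply each result entrywise by an independent copy of $\mathcal X$. The resulting tensors $\mathcal W_1,\dots,\mathcal W_K$ are independent. Each is distributed as $\mathcal G$ under the null and as $\beta\mathcal X+\mathcal G$ under the alternative.

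Apply $\mathrm{CI}$ to $\mathcal T^0+\mathcal W_j$. Let $A_j$ be the event that the interval contains $\mathcal T_i^0$ and has length less than $\beta$. Under the null, $\mathbb P(A_j)\ge\alpha+\eta-o(1)$ along the subsequence.

Under the alternative, the mode-$k$ column space of $\mathcal T^0+\beta\mathcal X$ lies in the span of $U_k$ and a uniform sign vector $x$. Since $\|U_k^\top x\|=O_P(1)$, the diagonal entries of the projection onto this span are at most $(\mu_0^2+1+o_P(1))/p$. Thus the signal belongs to $\Theta(R,\mu)$ with probability tending to one. Its $i$-th entry is $\mathcal T_i^0\pm\beta$, so $A_j$ implies a failure of coverage. Hence $\mathbb P(A_j)\le\alpha+o(1)$.

Accept the null when the fraction of events $A_j$ that occur exceeds $\alpha+\eta/2$. By Hoeffding's inequality, both error probabilities tend to zero along the subsequence. This contradicts Conjecture 1. ∎

## References

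- Agterberg, J. (2026). Statistically and computationally optimal estimation and inference of common subspaces. arXiv:2606.06483.
- Agterberg, J. and Zhang, A. R. (2024). Statistical inference for low-rank tensors: Heteroskedasticity, subgaussianity, and applications. arXiv:2410.06381.
- Bickel, P. J. (1982). On adaptive estimation. *Ann. Statist.*
- Bickel, P. J. and Klaassen, C. A. J. (1986). Empirical Bayes estimation in functional and structural models, and uniformly adaptive estimation of location. *Adv. Appl. Math.*
- Boedihardjo, M. T. (2024). Injective norm of random tensors with independent entries. arXiv:2412.21193.
- Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. arXiv:2005.08099.
- Bresler, G. and Harbuzova, A. (2026). Average-case reductions for $k$-XOR and tensor PCA. arXiv:2601.19016.
- Cai, C., Poor, H. V. and Chen, Y. (2020). Uncertainty quantification for nonconvex tensor completion. arXiv:2006.08580.
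- Carpentier, A., Klopp, O., Löffler, M. and Nickl, R. (2018). Adaptive confidence sets for matrix completion. *Bernoulli.*
- Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics.*
- Compton, S. and Schramm, T. (2026). Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402.
- De Lathauwer, L., De Moor, B. and Vandewalle, J. (2000). A multilinear singular value decomposition. *SIAM J. Matrix Anal. Appl.*
- Gowers, W. T. (2007). Hypergraph regularity and the multidimensional Szemerédi theorem. *Ann. of Math.*
- Guttman, L. (1956). "Best possible" systematic estimates of communalities. *Psychometrika.*
- Huang, C. and Gu, Y. (2026). From good starts to optimal inference. arXiv:2609.11740.
- Kallenberg, O. (2005). *Probabilistic Symmetries and Invariance Principles.* Springer.
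- Koch, O. and Lubich, C. (2010). Dynamical tensor approximation. *SIAM J. Matrix Anal. Appl.*
- Li, J., Simchi-Levi, D. and Sun, W. W. (2026). LLM evaluation as tensor completion: Low rank structure and semiparametric efficiency. arXiv:2604.05460.
- Luo, Y. and Zhang, A. R. (2023). Low-rank tensor estimation via Riemannian Gauss–Newton. *J. Mach. Learn. Res.*
- Ma, W. and Xia, D. (2024). Statistical inference in tensor completion: Optimal uncertainty quantification and statistical-to-computational gaps. Preprint.
- Montanari, A., Ruan, F. and Yan, J. (2018). Adapting to unknown noise distribution in matrix denoising. Preprint.
- Newey, W. K. (1988). Adaptive estimation of regression models via moment restrictions. *J. Econometrics.*
- Richard, E. and Montanari, A. (2014). A statistical model for tensor PCA. *NeurIPS.*
- Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.*
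- Tao, T. (2007). A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma. *J. Anal. Math.*
- van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.
- van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.
- Vershynin, R. (2011). Spectral norm of products of random and deterministic matrices. *Probab. Theory Related Fields.*
- Xia, D., Zhang, A. R. and Zhou, Y. (2022). Inference for low-rank tensors—no need to debias. *Ann. Statist.*
- Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression. arXiv:2605.21360.
- Xu, K., Chen, E. and Han, Y. (2025). Statistical inference for low-rank tensor models. arXiv:2501.16223.
- Zhang, A. and Xia, D. (2018). Tensor SVD: Statistical and computational limits. *IEEE Trans. Inform. Theory.*
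- Zhou, Y. and Chen, Y. (2025). Deflated HeteroPCA: Overcoming the curse of ill-conditioning in heteroskedastic PCA. *Ann. Statist.*
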